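\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\I}{\mathscr I}
\newcommand{\LL}{\mathscr L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\df}{\Delta_{xy}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The optimal width of non-local plane-like minimizers]{The optimal width of plane-like minimizers for non-local Ginzburg--Landau energies in a periodic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

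\begin{abstract}
We determine how fast plane-like minimizers of a non-local phase transition energy in a periodic medium approach the pure phases. The kernel is merely measurable, the interaction has any growth $p>1$, and the potential may be discontinuous. For wells of order $d>1$, the deviation from the pure phases is comparable to the distance from the interface raised to the power $-sp/(d-1)$. For $d\le1$, the pure phases are attained outside a strip. Arbitrary monotone wells are treated too. We also show that some structure at the wells is necessary: without it, the decay estimate fails, and the width of the interface can grow superlinearly in the period.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the size of the region in which a plane-like solution of a fractional Ginzburg--Landau equation passes from one phase to the other.

A good example to keep in mind is
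\begin{equation}\label{model}
(-\Delta)^su=Q(x)(u-u^3)\quad\text{in }\R^n,
\end{equation}
where $Q$ is periodic and lies between two positive constants. The values $\pm1$ are the pure phases, and $Q$ describes a crystalline medium. Cozzi and Valdinoci \cite[Theorem 1.4]{CV17} proved that, for every unit vector $\omega$ and every $\theta\in(0,1)$, there is an energy minimizing solution whose interface $\{|u|<\theta\}$ lies in a strip orthogonal to $\omega$, of width $M_0(\theta)$ independent of $\omega$. We find the optimal order of $M_0(\theta)$. For \eqref{model} it is $(1-\theta)^{-1/(2s)}$, and a single solution achieves it for all $\theta$.

\medskip

We now describe the general setting. Let $n\ge2$, $p>1$, $0<s_0\le s<1$, and write $\sigma:=sp$. For $u:\R^n\to[-1,1]$ and $\Omega\subseteq\R^n$, set
\[
\E(u;\Omega):=\frac12\iint_{\R^{2n}\setminus(\R^n\setminus\Omega)^2}|u(x)-u(y)|^pK(x,y)\,dx\,dy+\int_\Omega W(x,u(x))\,dx .
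\]
All sets and functions are assumed measurable. The kernel satisfies
\begin{gather}
K(x,y)=K(y,x),\tag{K1}\label{K1}\\
\frac{\lambda(1-s)\chi_{[0,\xi]}(|x-y|)}{|x-y|^{n+\sigma}}\le K(x,y)\le\frac{\Lambda(1-s)}{|x-y|^{n+\sigma}},\tag{K2}\label{K2}
\end{gather}
with $\Lambda\ge\lambda>0$ and $\xi\in[1,\infty]$. The potential is a Borel function on $\R^n\times[-1,1]$ such that
\begin{gather}
W(x,\pm1)=0,\tag{W1}\label{W1}\\
W(x,r)\ge g(1-|r|)\quad\text{for }|r|<1,\tag{W2}\label{W2}\\
W\le W^*\quad\text{and}\quad W(x,\cdot)\text{ is lower semicontinuous},\tag{W3}\label{W3}
\end{gather}
where $g:(0,1]\to(0,\infty)$ is non-decreasing. We put $g(0):=0$. The medium has period $\tau\ge1$, that is, for all $k\in\tau\Z^n$,
\begin{gather}
K(x+k,y+k)=K(x,y),\tag{K3}\label{K3}\\
W(x+k,r)=W(x,r).\tag{W4}\label{W4}
\end{gather}
These seven hypotheses are in force throughout. For the sharp estimate we add \emph{one} of the following two conditions:
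\begin{gather}
t\mapsto W(x,\pm(1-t))\text{ is non-decreasing in }[0,\kappa],\text{ for some }\kappa\in(0,1/2];\tag{W5}\label{W5}\\
g(t)=g(1)\,t^d\text{ and }W(x,r)\le W^*(1-|r|)^d,\text{ for some }d\ge0.\tag{W6}\label{W6}
\end{gather}
The first puts no restriction on the flatness of the wells, and the second requires no monotonicity. Both hold for
\begin{equation}\label{power}
W(x,r)=Q(x)(1-r^2)^d,\qquad d\ge0,
\end{equation}
where $d=0$ stands for the potential $Q(x)\chi_{(-1,1)}(r)$ of jet flows.

A constant is \emph{universal} if it depends only on $n,p,s_0,\lambda,\Lambda,W^*,g$ and $\kappa$. In particular, it is independent of $\omega$ and $\tau$, and it stays bounded as $s\to1$.

\begin{definition}
A function $u:\R^n\to[-1,1]$ is a \emph{class~A minimizer}, or briefly a \emph{minimizer}, if for every bounded $\Omega$ we have $\E(u;\Omega)<\infty$, and $\E(u;\Omega)\le\E(w;\Omega)$ whenever $w=u$ outside $\Omega$.
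\end{definition}

By truncation, nothing changes if $W$ is extended to a non-negative function on $\R^n\times\R$ and real-valued competitors are allowed.

\begin{definition}
Let $\omega$ be a unit vector. It is \emph{rational} if it is parallel to a vector of $\Z^n$. A function $u$ has the \emph{Birkhoff property} if $u(\cdot+k)\le u$ for all $k\in\tau\Z^n$ with $\omega\cdot k\ge0$. For $\delta\in(0,1/2]$, the \emph{$\delta$-width} of $u$ is
\[
w_\delta(u):=\inf\big\{b-a:\ u\ge1-\delta\text{ in }\{\omega\cdot x\le a\},\ u\le-1+\delta\text{ in }\{\omega\cdot x\ge b\}\big\},
\]
with $\inf\varnothing=\infty$.
\end{definition}

Thus $\delta$ plays the role of $1-\theta$. Our first result needs neither \eqref{W5} nor \eqref{W6}.

\begin{theorem}\label{exthm}
For every unit vector $\omega$ there is a minimizer $u_\omega$ with the Birkhoff property such that, for every $\delta\in(0,1/2]$,
\begin{equation}\label{strip}
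u_\omega\ge1-\delta\ \text{ in }\{\omega\cdot x\le-M\},\qquad u_\omega\le-1+\delta\ \text{ in }\{\omega\cdot x\ge M\},
\end{equation}
where, for a constant $C_\delta$ depending only on $\delta$, $s$ and universal quantities,
\begin{equation}\label{genM}
M=C_\delta\begin{cases}\tau^{n/\sigma}&\text{if }\sigma<1,\\ \tau^n\log(2\tau)&\text{if }\sigma=1,\\ \tau^n&\text{if }\sigma>1.\end{cases}
\end{equation}
If $\omega$ is rational, $u_\omega$ is periodic with respect to the lattice $\{k\in\tau\Z^n:\omega\cdot k=0\}$. Otherwise, it is a locally uniform limit of such periodic minimizers.
\end{theorem}

The main result is stated in terms of the length
\[
\ell(\delta):=\sup_{\delta\le t\le1}\Big(\frac t{g(t)}\Big)^{1/\sigma}.
\]

\begin{theorem}\label{mainthm}
Assume either that \eqref{W5} holds and $\xi\ge\tau$, or that \eqref{W6} holds and $\tau=1$. Then there is a universal $C$ such that \eqref{strip} holds, for every $\omega$ and every $\delta\in(0,1/2]$, with
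\[
M=C\big(\tau+\ell(\delta/4)\big).
\]
In particular, if $\inf_{t>0}g(t)/t>0$, then $u_\omega=\mp1$ in $\{\pm\omega\cdot x\ge C'\tau\}$, with $C'$ universal.
\end{theorem}

Neither term can be improved, whichever minimizer one chooses.

\begin{theorem}\label{lowthm}
\emph{(i)} Let $\xi=\infty$ and $W(x,r)\le Ag(1-|r|)$. There is $c\in(0,1)$, depending only on $A$, $s$ and universal quantities, with the following property. If a minimizer $u$ is non-negative in a half-space $H$ and $0<t\le c$, then
\begin{equation}\label{lowpt}
u(x)\ge-1+t/8\quad\text{whenever}\quad\dist(x,H)\le c\,(t/g(t))^{1/\sigma}.
\end{equation}
Moreover, $w_\delta(u)\ge c\,\ell(9\delta)$ for every minimizer, every direction and every $\delta\le c/9$.

\emph{(ii)} Let $W_0=W_0(r)$ satisfy \eqref{W1}--\eqref{W3}. There is $A\ge1$ such that, for every $\tau\ge4$, some medium of period $\tau$ with $\lambda=1$, $\Lambda=A$, $\xi=\infty$ and $W=Q(x)W_0(r)$, $1\le Q\le A$, has $w_{1/2}(u)\ge\tau/4$ for every minimizer and every irrational direction.
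\end{theorem}

\begin{corollary}\label{powercor}
Let $\xi=\infty$. Let $W$ be given by \eqref{power}, or let $\tau=1$ and $W$ be comparable to $(1-r^2)^d$. There are $c,C>0$, independent of $\omega$ and $\tau$, such that in the region $|\omega\cdot x|\ge C\tau$
\[
\begin{cases}
c\,|\omega\cdot x|^{-\frac{sp}{d-1}}\le1-|u_\omega(x)|\le C\,|\omega\cdot x|^{-\frac{sp}{d-1}}&\text{if }d>1,\\[2pt]
|u_\omega(x)|=1&\text{if }0\le d\le1.
\end{cases}
\]
\end{corollary}

One would like Theorem~\ref{mainthm} to hold with no structural condition at the wells. This is false, in $\delta$ as well as in $\tau$, already for the fractional Laplacian.

\begin{theorem}\label{cexthm}
Let $p=2$ and $K(x,y)=|x-y|^{-n-2s}$. Consider potentials which are smooth in $r$ and satisfy \eqref{W1}, \eqref{W4} and
\begin{equation}\label{cexW}
W(x,r)\ge\nu(1-r^2)^D,\qquad W+|W_r|\le W^*.
\end{equation}
\emph{(i)} Let $\tau=1$ and $D=2$. There are $\eps,\nu,W^*>0$ such that, for every small $\delta$, one such potential has $w_\delta(u)\ge\delta^{-\frac1{2s}-\eps}$ for all minimizers and all directions.

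\noindent\emph{(ii)} For every $\eps>0$ there are $D,\nu,W^*>0$ such that, for every large $\tau$, one such potential has $w_{1/2}(u)\ge\tau^{\frac n{2s}-\eps}$ for all minimizers and all directions.
\end{theorem}

Since $n>2s$, the width need not be linear in the period. Part (ii) also shows that the power of $\tau$ in \eqref{genM} is optimal when $p=2$ and $s\le1/2$. Under the standing hypotheses alone, we do not determine the optimal power of $\tau$ for other $p$ and $s$, nor the optimal dependence on $\delta$.

\medskip

Let us compare these statements with the literature. Plane-like minimizers were constructed by Caffarelli and de la Llave \cite{CdlL01} for periodic perimeters, and by Valdinoci \cite{V04} for local Ginzburg--Landau energies. The theorem of \cite{CV17} concerns $p=2$, $\tau=1$ and potentials continuous in $r$. Its extensions to $p\ne2$ and to discontinuous potentials are proposed in \cite[Section 7]{CV17}, and both are contained in Theorem~\ref{exthm}. In \cite{CV18}, Cozzi and Valdinoci obtained the width $M_0(\theta)\tau$, with $M_0(\theta)$ unspecified. They assume $p=2$, $\xi=\tau$, a strong form of \eqref{W5} which forces at least quadratic growth from the wells, and a regularity condition on $K$ when $s\ge1/2$. Energies with a forcing term, which we do not consider, are studied in \cite{P17,DNVV26}.

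For $p=2$, the exponent in Corollary~\ref{powercor} is known for one-dimensional layers in homogeneous media: see \cite{PSV13,CS15,CP16} for $d=2$ and \cite{DDPV25,DDV26} for degenerate wells. Cozzi \cite[Section 1.2]{C17} asked how $s$ and $d$ decide whether minimizers reach the pure phases asymptotically or along a free boundary. The corollary answers this for the minimizers $u_\omega$. The threshold is $d=1$ for all $s$ and $p$, whereas it is $d=p$ for local energies.

\medskip

Sharp decay estimates usually come from explicit barriers. Here there may be no Euler--Lagrange equation, and a measurable kernel need not act pointwise on smooth functions. We therefore use only energy comparisons. At distance $L$ from the interface, a deviation of size $t$ from a pure phase saves about $tL^{-\sigma}$ of interaction energy per unit volume and costs $g(t)$. This balance explains the definition of $\ell$, but it only gives bounds in measure, on balls which may be much larger than the period. The Birkhoff property transfers them to a single cell, where a De Giorgi iteration makes them pointwise.

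Several tools are borrowed. The use of minimal minimizers and of truncated kernels follows \cite{CdlL01,V04,CV17}. Our Caccioppoli inequalities are variants of those in \cite{CCV11,DKP16,C17}. The idea of folding a competitor back towards the well comes from the cut-off lemma of Alikakos and Fusco \cite{AF15}. Lemma~\ref{clear} is a density estimate in the tradition of \cite{CC95,SV14}; see \cite{SZ25,DFGV25} for degenerate wells.

\medskip

Sections~\ref{ensec} and~\ref{ptsec} contain energy estimates and pointwise bounds, and do not use periodicity. Theorems~\ref{exthm} and~\ref{mainthm} are proved in Sections~\ref{exsec} and~\ref{mainsec}. The lower bounds are in Section~\ref{lowsec} and the counterexamples in Section~\ref{cexsec}.

\section{Energy estimates}\label{ensec}

Unless otherwise stated, $c$ and $C$ denote positive universal constants. We write $\wedge$ and $\vee$ for minimum and maximum, $\df f:=f(x)-f(y)$, and
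\[
[f]_\Omega^p:=\iint_{\Omega\times\Omega}|\df f|^pK\,dx\,dy,\qquad e(u;\Omega):=[u]_\Omega^p+\int_\Omega W(x,u)\,dx.
\]
We abbreviate $[f]:=[f]_{\R^n}$ and $\E(u):=\E(u;\R^n)$. Set $\alpha:=\min\{s_0p,1/2\}$ and
\[
m(r):=r^{-\sigma}\quad\text{if }r\le1,\qquad m(r):=\frac1r\Big(1+(1-s)\int_1^rt^{-\sigma}dt\Big)\quad\text{if }r\ge1.
\]
Then
\begin{equation}\label{mprop}
r^{-\sigma}\le m(r)\qquad\text{and}\qquad m(R)\le3(r/R)^\alpha m(r)\qquad\text{for }0<r\le R.
\end{equation}
For $r\ge1$, these follow from $r^{1-\sigma}=1+(1-\sigma)\int_1^rt^{-\sigma}dt$ and $\int_r^Rt^{-\sigma}dt\le2r^{1-\sigma}(R/r)^{1-\alpha}$. The case $r<1$ is then immediate. By \eqref{K2}, for $r>0$ and $R\ge1$,
\begin{equation}\label{Kint}
\int_{\R^n}\min\Big\{1,\frac{|x-y|}r\Big\}^pK\,dy\le Cr^{-\sigma},\qquad
\int_{\R^n}\min\{|x-y|^p,|x-y|,R\}K\,dy\le CR\,m(R).
\end{equation}

\subsection{Bounds from above and compactness}

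Let $\T_\pm$ be the class of functions $\psi:\R^n\to[-1,1]$ with $\E(\psi)<\infty$ and $\psi=\pm1$ outside a bounded set. For $R\ge1$, the function $\psi_R(x):=-1+2\min\{1,(|x|-R)_+\}$ satisfies
\[
\int_{\R^n}|\psi_R(x+z)-\psi_R(x)|^p\,dx\le CR^{n-1}\min\{|z|^p,|z|,R\}.
\]
Hence $\psi_R\in\T_+$ and $\E(\psi_R)\le CR^nm(R)$. Define
\[
\I(u,\psi):=\frac12\iint_{\R^{2n}}\big(|\df u|^p+|\df\psi|^p-|\df(u\wedge\psi)|^p-|\df(u\vee\psi)|^p\big)K\,dx\,dy.
\]
The numbers $\df(u\wedge\psi)$ and $\df(u\vee\psi)$ lie between $\df u$ and $\df\psi$ and have the same sum. So the integrand is non-negative, by convexity. In particular,
\begin{equation}\label{submod}
\E(u\wedge w;\Omega)+\E(u\vee w;\Omega)\le\E(u;\Omega)+\E(w;\Omega).
\end{equation}
The next lemma rewrites minimality in a form which passes to the limit even if $W$ is discontinuous.

\begin{lemma}\label{crit}
A function $u:\R^n\to[-1,1]$ is a minimizer if and only if
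\begin{equation}\label{dual}
\begin{aligned}
\E(u\vee\psi)+\I(u,\psi)&\le\E(\psi)\quad\text{for all }\psi\in\T_+,\\
\E(u\wedge\psi)+\I(u,\psi)&\le\E(\psi)\quad\text{for all }\psi\in\T_-.
\end{aligned}
\end{equation}
In this case, for every ball $B$ of radius $R\ge1$,
\begin{equation}\label{enest}
e(u;B)\le CR^nm(R).
\end{equation}
\end{lemma}

\begin{proof}
If $\psi\in\T_+$ equals $1$ outside a ball $B$ and $\E(u;B)<\infty$, then
\begin{equation}\label{ident}
\E(u\wedge\psi;B)-\E(u;B)=\E(\psi)-\E(u\vee\psi)-\I(u,\psi).
\end{equation}
A symmetric identity holds in $\T_-$. Thus minimizers satisfy \eqref{dual}.

Conversely, assume \eqref{dual}. Then
\begin{equation}\label{enest0}
e(u;B_R)\le2\E(u\vee\psi_R)\le2\E(\psi_R),
\end{equation}
and the same holds for any other center. This gives \eqref{enest} and, as $u$ is bounded, $\E(u;\Omega)<\infty$ for bounded $\Omega$. Let $w=u$ outside $\Omega\subseteq B_R$, with $\E(w;\Omega)<\infty$, and put $B:=B_{R+1}$. The function $\psi:=(u\wedge w)\vee\psi_R$ belongs to $\T_+$, and $u\wedge\psi=u\wedge w$. By \eqref{ident}, $\E(u;B)\le\E(u\wedge w;B)$. Symmetrically, $\E(u;B)\le\E(u\vee w;B)$. Adding and using \eqref{submod}, we get
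$0\le\E(w;B)-\E(u;B)=\E(w;\Omega)-\E(u;\Omega)$.
\end{proof}

\begin{corollary}\label{compact}
Let $K_j\le K$ satisfy \eqref{K1} and \eqref{K2} with $\xi=1$, and let $K_j\to K$ a.e. If $u_j$ is a minimizer for $K_j$ and $W$, then a subsequence converges a.e.\ to a minimizer for $K$ and $W$.
\end{corollary}

\begin{proof}
By \eqref{enest} and \eqref{K2}, the sequence is bounded in $W^{s,p}(B)$ for each ball $B$. This space embeds compactly in $L^p(B)$ \cite[Theorem 7.1]{DPV12}, so a subsequence converges a.e. Write \eqref{dual} for $u_j$ and $K_j$, and replace $K_j$ by $K$ on the right. All integrands on the left are non-negative, so Fatou's lemma and \eqref{W3} give \eqref{dual} for the limit.
\end{proof}

Minimizers are bounded in $C^{0,\gamma}(\R^n)$, with $\gamma>0$ and the bound depending only on $n,s,p,\lambda,\Lambda,W^*$. For $\sigma\le n$ this is \cite[Theorem 2.4]{C17}, which only requires the potential to be bounded. For $\sigma>n$ it follows from \eqref{enest} and the Morrey embedding. We always use the continuous representative.

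\subsection{Bounds from below}

For a convex set $\Omega$ and a bounded function $f$, let
\[
D_f(\rho):=\rho^{-n}\iint_{\{x,y\in\Omega,\ |x-y|<\rho\}}|\df f|^p\,dx\,dy.
\]
When $\Omega=\R^n$,
\begin{equation}\label{supp}
|\{f\ne0\}|\le|B_\rho|/2\quad\Longrightarrow\quad\|f\|_{L^p}^p\le CD_f(\rho),
\end{equation}
because $f$ then vanishes on at least half of each ball of radius $\rho$. The following lemma rests on a subadditivity argument in the spirit of \cite{BBM01}.

\begin{lemma}\label{Dlem}
Let $A\ge1$, $0<\rho\le A\xi$ and $F\subseteq\R^n$. Then, with $C$ depending also on $A$,
\begin{align}
\rho^{-\sigma}D_f(\rho)&\le C[f]_\Omega^p,\label{Da}\\
m(\rho)D_f(\rho)&\le C\big([f]_\Omega^p+\|f-\chi_F\|_{L^p(\Omega)}^p\big).\label{Db}
\end{align}
\end{lemma}

\begin{proof}
We have $D_f(t)=\int_{B_1}\int_{\Omega\cap(\Omega-tz)}|f(x+tz)-f(x)|^p\,dx\,dz$. Cutting segments into $N$ equal parts gives $D_f(Nt)\le N^pD_f(t)$ and $D_{\chi_F}(Nt)\le ND_{\chi_F}(t)$. Since $t^nD_f(t)$ is non-decreasing, the choice $N=\lceil\rho/t\rceil$ yields
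\begin{equation}\label{chain}
D_f(\rho)\le C(\rho/t)^pD_f(t),\qquad D_{\chi_F}(\rho)\le C(\rho/t)D_{\chi_F}(t)\qquad\text{for }t\le\rho.
\end{equation}
By this and \eqref{mprop}, we may assume $\rho\le\xi$. Fubini's theorem and \eqref{K2} give
\begin{equation}\label{fub}
(1-s)\int_0^\rho D_f(t)\,t^{-1-\sigma}dt\le C[f]_\Omega^p.
\end{equation}
Inserting the first inequality of \eqref{chain}, we obtain \eqref{Da}, and hence \eqref{Db} for $\rho\le1$.

Let $\rho>1$ and $X:=\|f-\chi_F\|^p_{L^p(\Omega)}$. Since $D_{f-\chi_F}(t)\le CX$ for all $t$, the second inequality of \eqref{chain} gives
\[
(t/\rho)D_f(\rho)\le C\big(D_f(t)+X\big)\qquad\text{for }1\le t\le\rho.
\]
Integrate this against $(1-s)t^{-1-\sigma}$ on $[1,\rho]$, and add the same inequality at $t=1$. By \eqref{fub} and \eqref{Da}, the result is \eqref{Db}.
\end{proof}

We shall use only universal values of $A$.

\begin{corollary}\label{twophase}
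Let $u:\R^n\to[-1,1]$, $a\in(0,1/2]$, and let $B$ be a ball of radius $R\in[1,\sqrt n\,\xi]$. Then
\[
\min\big\{|\{u>-1+a\}\cap B|,\ |\{u<1-a\}\cap B|\big\}\le C\Big(1+\frac1{g(a)}\Big)\frac{e(u;B)}{m(R)}.
\]
\end{corollary}

\begin{proof}
We work in $\Omega=B$. Let $f:=\min\{1,(u+1-a)_+/(2-2a)\}$, $F:=\{f=1\}$ and $I:=\{0<f<1\}$. Then $[f]_B\le[u]_B$ and $\|f-\chi_F\|_{L^p(B)}^p\le|I|\le e(u;B)/g(a)$. The two measures in the statement have product $|\{f=0\}|\,|F|+|I|\,|B|$, and the larger is at least $|B|/2$. So the smaller is at most $C(D_f(2R)+|I|)$. Now use \eqref{Db}, together with $m(2R)\ge m(R)/2$ and $m(R)\le3$.
\end{proof}

\section{Pointwise bounds for the minimizers}\label{ptsec}

From now on, given a minimizer $u$, we write
\[
v:=1+u\in[0,2],\qquad V(x,t):=W(x,t-1).
\]
Every statement also applies to $-u$, which is a minimizer for the potential $W(x,-r)$. The balls $B_r$ in this section have a common, arbitrary center, which we take as the origin.

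\begin{lemma}\label{cacc}
Let $\psi\ge0$ be Lipschitz in a ball $B$, with $\psi\ge v$ near $\partial B$. Set $z:=(v-\psi)_+\chi_B$ and $\tilde v:=(v-\frac32z)_+$. Then, with $c,C$ depending only on $p$,
\begin{multline*}
c[z]^p+c\int_B\int_{\R^n\setminus B}z(x)(\psi(x)-v(y))_+^{p-1}K\,dy\,dx+\int_B\big(V(x,v)-V(x,\tilde v)\big)dx\\
\le C\int_{\{z>0\}}\int_B|\df\psi|^pK\,dy\,dx+C\int_B\int_{\R^n\setminus B}z(x)(v(y)-\psi(x))_+^{p-1}K\,dy\,dx.
\end{multline*}
\end{lemma}

\begin{proof}
For $t\ge0$ and $b\in\R$,
\begin{equation}\label{num}
|b+t|^p-|b-t/2|^p\ge c\,(t^p+tb_+^{p-1})-Ctb_-^{p-1}.
\end{equation}
Indeed, the left side is non-decreasing in $b$. It equals $((7/8)^p-(5/8)^p)t^p$ at $b=-t/8$, and it is at least $ptb^{p-1}$ for $b\ge t/2$. For $b<-t/8$, both its modulus and $t^p$ are at most $Ct|b|^{p-1}$.

Consider a pair $(x,y)$ with $t:=\df z>0$, and let $b:=\df v-t=\psi(x)-(v-z)(y)$. Then $|\df v|=|b+t|$ and $|\df\tilde v|\le|b-t/2|$. If $y\in B$, then $b_-\le|\df\psi|$, so \eqref{num} and Young's inequality give
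\[
|\df v|^p-|\df\tilde v|^p\ge c\,t^p-C|\df\psi|^p.
\]
If $y\notin B$, we use \eqref{num} directly, with $t=z(x)$ and $b=\psi(x)-v(y)$. Pairs with $\df z<0$ are symmetric, and $|\df\tilde v|\le|\df v|$ if $\df z=0$. The claim follows from $\E(u;B)\le\E(\tilde v-1;B)$.
\end{proof}

\begin{lemma}\label{DG}
Let $b\ge0$, $h>0$, $0<r\le\xi$, $A\ge1$ and $\vartheta\in(0,1)$. Suppose that $v\le b+h$ in $B_{2r}$ and that, for $x\in B_r\cap\{v>b\}$,
\begin{gather}
\int_{\R^n\setminus B_{2r}}(v(y)-b)_+^{p-1}K(x,y)\,dy\le Ah^{p-1}r^{-\sigma},\label{DG1}\\
V(x,t)-V(x,v(x))\le Ah^pr^{-\sigma}\quad\text{for }(v(x)-2h)_+\le t\le v(x).\label{DG2}
\end{gather}
There is $\eps>0$, depending only on $A$, $\vartheta$ and universal quantities, such that $|\{v>b\}\cap B_r|\le\eps r^n$ implies $v\le b+\vartheta h$ in $B_{r/2}$.
\end{lemma}

\begin{proof}
Let $r_j:=r(1+2^{-j})/2$, $b_j:=b+\vartheta h(1-2^{-j})$ and $Y_j:=r^{-n}|\{v>b_j\}\cap B_{r_j}|$. Let $\eta$ be the radial cut-off which equals $1$ in $B_{r_{j+1}}$, vanishes outside $B_{r_j}$, and is affine in $|x|$ in between. Apply Lemma~\ref{cacc} in $B_{2r}$ with $\psi=b_j+h(1-\eta)$. Since $z\le h$ and $\{z>0\}\subseteq\{v>b_j\}\cap B_{r_j}$, the hypotheses and \eqref{Kint} give
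\[
[z]^p\le CA\,2^{jp}h^pr^{n-\sigma}Y_j.
\]
If $Y_j>0$, use \eqref{supp} and \eqref{Da} with $|B_\rho|=2r^nY_j$ to get
\[
(\vartheta h2^{-j-1})^pr^nY_{j+1}\le\|z\|_{L^p}^p\le Cr^\sigma Y_j^{\sigma/n}[z]^p.
\]
Thus $Y_{j+1}\le CA\vartheta^{-p}4^{jp}Y_j^{1+\alpha/n}$. If $Y_0$ is small enough, induction gives $Y_j\le4^{-jpn/\alpha}Y_0\to0$.
\end{proof}

Note that \eqref{DG1} holds with a universal $A$ if $v\le b+h$ in all of $\R^n$. Taking $b=\delta/2$, $h=2$, $r=1$ and $\vartheta=\delta/4$, we find $\eps_\delta>0$, depending only on $\delta$ and universal quantities, such that
\begin{equation}\label{unit}
|\{v>\delta/2\}\cap B_1|\le\eps_\delta\quad\Longrightarrow\quad v\le\delta\text{ in }B_{1/2}.
\end{equation}
The following version on large balls is needed only to track the dependence on $\tau$.

\begin{lemma}\label{clear}
Assume \eqref{W5} and let $1\le R\le\sqrt n\,\xi$. There is a universal $\eps>0$ such that $|\{v>\kappa/6\}\cap B_R|\le\eps R^n$ implies $v\le\kappa/3$ in $B_{R/2}$.
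\end{lemma}

\begin{proof}
Let $a:=\kappa/6$, $a_j:=a(2-2^{-j})$, $r_j:=R(1+2^{-j})/2$ and $E_j:=\{v>a_j\}\cap B_{r_j}$. Fix $j$ with $|E_j|>0$ and put $h:=2^{-j-3}$. For $r\in I:=[r_j-Rh,r_j]$, let
\[
\eta_r(x):=\min\{1,(r-|x|)_+/h\},\qquad S_r:=B_r\setminus B_{r-h}.
\]
Then $\eta_r=1$ in $B_{r_{j+1}}$ and $\eta_r=0$ outside $B_{r_j}$. We apply Lemma~\ref{cacc} in $B_{2R}$ with $\psi=a_j+2(1-\eta_r)$, so that $\{z>0\}\subseteq E_j$.

Where $z>0$ and $\eta_r=1$, we have $\tilde v=(3a_j-v)_+/2$. There $V(x,\tilde v)\le V(x,v)$: this is \eqref{W5} if $v\le\kappa$, and $\tilde v=0$ if $v>\kappa$. Therefore
\[
[z]^p\le C|E_j\cap S_r|+C\int_{E_j}\int_{\R^n}|\df\eta_r|^pK\,dy\,dx+CR^{-\sigma}|E_j|.
\]
We average over $r\in I$. The mean of $\chi_{S_r}(x)$ is at most $1/R\le m(R)$. Since $\int_I|\df\eta_r|\,dr\le|x-y|$ and $|\df\eta_r|\le\min\{1,|x-y|/h\}$, the mean of $|\df\eta_r|^p$ is at most
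$h^{-p}R^{-1}\min\{|x-y|^p,|x-y|,R\}$.
By \eqref{Kint}, for some $r\in I$ the function $f:=\min\{1,2^{j+1}z/a\}$ satisfies
\begin{equation}\label{fbound}
[f]^p\le C4^{jp}m(R)|E_j|,\qquad f=1\text{ in }E_{j+1},\qquad f=0\text{ outside }E_j.
\end{equation}

We claim that $f$ is close to a characteristic function. We have $\{0<f<1\}\subseteq S_r\cup\{a<v<2a\}$. By \eqref{enest} and \eqref{W2}, this set meets any cube $P$ of side $\rho_0\ge1$ in measure at most $C\rho_0^{n-1}+C\rho_0^nm(\rho_0)$. Fix a universal $\rho_0$ for which this is at most $|P|/2$. Then $f$ equals a constant $c_P\in\{0,1\}$ on at least a quarter of $P$, and so
\[
\int_P|f-c_P|^p\,dx\le\frac4{|P|}\iint_{P\times P}|\df f|^p\,dx\,dy.
\]
Tile $\R^n$ with such cubes and let $F$ be the union of those with $c_P=1$. Summing and using \eqref{Da}, we get $\|f-\chi_F\|^p_{L^p}\le CD_f(\sqrt n\rho_0)\le C[f]^p$.

Choose $\rho$ with $|B_\rho|=2|E_j|$. For small $\eps$ we have $\rho\le R$. By \eqref{supp}, \eqref{Db}, \eqref{fbound} and \eqref{mprop},
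\[
|E_{j+1}|\le CD_f(\rho)\le\frac{C[f]^p}{m(\rho)}\le C4^{jp}\Big(\frac\rho R\Big)^\alpha|E_j|.
\]
So $Y_j:=R^{-n}|E_j|$ satisfies $Y_{j+1}\le C4^{jp}Y_j^{1+\alpha/n}$, and $Y_j\to0$ if $\eps$ is small.
\end{proof}

\section{Proof of Theorem~\ref{exthm}}\label{exsec}

Let $\Q:=[-\tau/2,\tau/2]^n$ and $\Gamma:=\{k\in\tau\Z^n:\omega\cdot k=0\}$. The Birkhoff property implies $\Gamma$-periodicity. We call $u$ \emph{centered} if $\int_{x_0+\Q}u=0$ for some $x_0\in\Q$. This property is preserved by bounded a.e.\ convergence. We first construct a centered minimizer with the Birkhoff property, and then locate its interface.

\subsection{Minimization among periodic functions}

Assume that $\omega$ is rational and that $K(x,y)=0$ for $|x-y|>\bar R$. Let $P\subset\omega^\perp$ be a fundamental parallelepiped of $\Gamma$, centered at the origin. For $N\in\N$, let $\Omega_N:=NP+\R\omega$. On $N\Gamma$-periodic functions, define
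\[
\F_N(u):=N^{1-n}\Big(\frac12\int_{\Omega_N}\int_{\R^n}|\df u|^pK\,dy\,dx+\int_{\Omega_N}W(x,u)\,dx\Big).
\]
This functional is invariant under translations in $\tau\Z^n$, satisfies the analogue of \eqref{submod}, and agrees with $\F_1$ on $\Gamma$-periodic functions.

For $a<b$, let $\mathcal A_N^{a,b}$ be the class of $N\Gamma$-periodic $u:\R^n\to[-1,1]$ which equal $1$ in $\{\omega\cdot x<a\}$ and $-1$ in $\{\omega\cdot x>b\}$. The piecewise affine profile has finite energy, because $K$ has finite range. By the compact embedding and Fatou's lemma, the minimizers of $\F_N$ in $\mathcal A_N^{a,b}$ form a non-empty compact subset of $L^1_{\rm loc}$. Let $u^{a,b}$ be one with the least integral over $\Omega_N\cap\{a<\omega\cdot x<b\}$.

Let $a\le a'$, $b\le b'$, and let $u'$ minimize $\F_N$ in $\mathcal A_N^{a',b'}$. Then $u^{a,b}\wedge u'\in\mathcal A_N^{a,b}$ and $u^{a,b}\vee u'\in\mathcal A_N^{a',b'}$. By \eqref{submod}, $u^{a,b}\wedge u'$ minimizes $\F_N$ in $\mathcal A_N^{a,b}$, whence $u^{a,b}\le u'$. In particular, $u^{a,b}$ is the unique smallest minimizer in its class. For $k\in\tau\Z^n$ with $\omega\cdot k\ge0$, it follows that
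\[
u^{a,b}(\cdot+k)=u^{a-\omega\cdot k,\,b-\omega\cdot k}\le u^{a,b}.
\]
So $u^{a,b}$ has the Birkhoff property. It is therefore $\Gamma$-periodic, and the minimum value does not depend on $N$.

\subsection{Compact perturbations}

Let $\mu_j$ be the minimum value for $(a,b)=(-j,j)$. This sequence decreases to some $\mu\ge0$. Take $N=1$. The continuous function $x\mapsto\int_{x+\Q}u^{-j,j}$ changes sign, so some lattice translate $u_j$ of $u^{-j,j}$ is centered. Since $\F_1(u_j)=\mu_j\le\mu_1$, a subsequence converges a.e.\ to a centered function $u$ with the Birkhoff property.

We check \eqref{dual} for $u$. Let $\psi\in\T_+$ equal $1$ outside $B_R$. Fix $N$ with $B_{R+\bar R}\subset\Omega_N$, and let $\hat\psi$ be the $N\Gamma$-periodic extension of $\psi|_{\Omega_N}$. For large $i$ we have $u_j\wedge\hat\psi\in\mathcal A_N^{-i,i}$. As $K$ has range $\bar R$,
\[
\E(u_j\wedge\psi;B_R)-\E(u_j;B_R)=N^{n-1}\big(\F_N(u_j\wedge\hat\psi)-\F_N(u_j)\big)\ge N^{n-1}(\mu-\mu_j).
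\]
The right side tends to zero. By \eqref{ident} and Fatou's lemma, $\E(u\vee\psi)+\I(u,\psi)\le\E(\psi)$. The argument in $\T_-$ is symmetric, so $u$ is a minimizer.

\subsection{General kernels and irrational directions}

For a general kernel and rational $\omega$, apply the above to $K\chi_{[0,j]}(|x-y|)$ and use Corollary~\ref{compact}.

Now let $\omega$ be irrational. The subspace $\Gamma^\perp$ contains $\omega$ and has a basis of integer vectors. Hence there are rational unit vectors $\omega_j\in\Gamma^\perp$ converging to $\omega$. By Corollary~\ref{compact} and the H\"older bound, a subsequence of $u_{\omega_j}$ converges locally uniformly to a centered minimizer $u_\omega$. If $k\in\tau\Z^n$ and $\omega\cdot k\ge0$, then $\omega_j\cdot k\ge0$ for large $j$. So $u_\omega$ has the Birkhoff property.

\subsection{Location of the interface}\label{locsec}

Write $u=u_\omega$. A cube $y+\Q$ is \emph{$\delta$-pure} if $u\ge1-\delta$ throughout it, or $u\le-1+\delta$ throughout it.

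\begin{lemma}\label{pure}
If every ball of radius $\rho$ contains a $\delta$-pure cube, then \eqref{strip} holds with $M=2\rho+2\sqrt n\,\tau$.
\end{lemma}

\begin{proof}
Let $x_0\in\Q$ satisfy $\int_{x_0+\Q}u=0$. The ball of radius $\rho$ centered at $x_0+(\rho+\sqrt n\tau)\omega$ contains a $\delta$-pure cube $y+\Q$, and $\sqrt n\tau\le\omega\cdot(y-x_0)\le2\rho+\sqrt n\tau$. Write any $x$ as $x'+k$, with $x'\in y+\Q$ and $k\in\tau\Z^n$.

If $x\in x_0+\Q$, then $\omega\cdot k\le0$, so $u(x)\ge u(x')$. Since $u$ has zero mean on $x_0+\Q$, we must have $u\le-1+\delta$ in $y+\Q$. If $\omega\cdot x\ge M$, then $\omega\cdot k\ge0$, so $u(x)\le u(x')\le-1+\delta$. The other half of \eqref{strip} follows by considering $-u$ and $-\omega$.
\end{proof}

Let $\rho\ge2R\ge2$. A ball of radius $\rho$ contains at least $c(\rho/R)^n$ disjoint balls of radius $R$. By \eqref{enest}, one of them, $B$, satisfies
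\begin{equation}\label{count}
e(u;B)\le CR^nm(\rho).
\end{equation}
Take $R=2\sqrt n\tau$, and let $y$ be the center of $B$. For $x\in y+\Q$ we have $B_1(x)\subseteq B$. If $\tau^nm(\rho)$ is smaller than a constant depending only on $\delta$ and universal quantities, Corollary~\ref{twophase} shows that \eqref{unit} applies in $B_1(x)$, to $u$ or to $-u$. Hence $|u|\ge1-\delta$ in $y+\Q$, and this cube is $\delta$-pure by continuity.

Up to a factor depending on $s$ and $p$, the quantity $m(\rho)$ is at most $\rho^{-\sigma}$, $\rho^{-1}\log(2\rho)$ or $\rho^{-1}$, according as $\sigma<1$, $\sigma=1$ or $\sigma>1$. Lemma~\ref{pure} now gives \eqref{genM}, and Theorem~\ref{exthm} is proved.

\section{Proof of Theorem~\ref{mainthm}}\label{mainsec}

Under \eqref{W6} we set $\kappa:=1/2$. In both cases of the theorem,
\begin{equation}\label{quasi}
V(x,t')\le CV(x,t)\qquad\text{for }0\le t'\le t\le\kappa.
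\end{equation}
Let $v=1+u_\omega$. By symmetry, it suffices to prove the second half of \eqref{strip}.

\subsection{A first half-space}

There is a universal $C_0$ such that
\begin{equation}\label{start}
v\le\kappa\quad\text{in }\{\omega\cdot x\ge C_0\tau\}.
\end{equation}
For $\tau=1$ this was shown in Subsection~\ref{locsec}; the constant is universal because $m(\rho)\le3\rho^{-\alpha}$. Under \eqref{W5}, use \eqref{count} with $R=\sqrt n\tau$. By Corollary~\ref{twophase} and \eqref{mprop}, one of the sets $\{\pm u_\omega>-1+\kappa/6\}\cap B$ has measure at most $C(R/\rho)^\alpha R^n$. If $\rho/R$ is a large universal constant, Lemma~\ref{clear} provides a $\kappa$-pure cube, and Lemma~\ref{pure} gives \eqref{start}.

\subsection{An energy estimate near a well}

In the next lemma, it is essential that the tail is multiplied by the average of $v$. This is what produces $t/g(t)$ in the definition of $\ell$.

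\begin{lemma}\label{well}
If $v\le\kappa$ in $B_{3r}=B_{3r}(x_0)$, then
\[
\int_{B_r}g(v)\,dx\le Cr^{-\sigma}\int_{B_{3r}}v^p\,dx+C\int_{B_{3r}}v\,dx\int_{\R^n\setminus B_{3r}}\frac{v(y)^{p-1}}{|y-x_0|^{n+\sigma}}\,dy .
\]
\end{lemma}

\begin{proof}
Let $T$ be the right side with $C=1$, and let $P(t):=\int_{B_t}V(x,v)\,dx$. For $r\le r_1<r_2\le2r$, let $\eta$ be the piecewise affine radial cut-off between $B_{r_1}$ and $B_{r_2}$. We compare $v$ with $\tilde v:=(1-\eta^p)v$.

If $\eta(x)\ge\eta(y)$, then $\df\tilde v=(1-\eta(x)^p)\df v-(\eta(x)^p-\eta(y)^p)v(y)$. By convexity, with weights $1-\eta(x)^p$ and $\eta(x)^p$,
\[
|\df\tilde v|^p\le|\df v|^p+p^p|\df\eta|^pv(y)^p.
\]
We use this for $x,y\in B_{3r}$. For $x\in B_{2r}$ and $y\notin B_{3r}$, we use instead
\[
|\df\tilde v|^p-|\df v|^p\le p\int_{\tilde v(x)}^{v(x)}(v(y)-t)_+^{p-1}\,dt\le p\,v(x)v(y)^{p-1}.
\]
Minimality, \eqref{Kint} and \eqref{quasi} give
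\[
P(r_1)\le C_1\big(P(r_2)-P(r_1)\big)+C\Big(\frac r{r_2-r_1}\Big)^pT.
\]
Thus $P(r_1)\le\frac{C_1}{1+C_1}P(r_2)+C\big(\frac r{r_2-r_1}\big)^pT$. Iterating along the radii $r(2-q^j)$, with $q\in(0,1)$ and $q^p>C_1/(1+C_1)$, we obtain $P(r)\le CT$. This is the usual hole-filling argument \cite[Lemma 6.1]{G03}. Finally, $V(x,v)\ge g(v)$ in $B_r$.
\end{proof}

\subsection{Iteration on the levels}

Fix $\delta\in(0,1/2]$. With $\Theta$ a large universal constant to be chosen, set
\[
L:=\Theta\,\ell(\delta/4),\qquad\beta:=\frac{p-1}{2\sigma},\qquad\delta_i:=2^{-i}\kappa,\qquad l_i:=L\delta_i^\beta,
\]
and
\[
H_i:=\Big\{\omega\cdot x\ge C_0\tau+8\sum_{0\le j<i}l_j\Big\}.
\]
We claim that
\begin{equation}\label{claim}
\text{if }\delta_i>\delta\text{ and }v\le\delta_j\text{ in }H_j\text{ for all }j\le i,\text{ then }v\le\delta_{i+1}\text{ in }H_{i+1}.
\end{equation}
Since $v\le\delta_0$ in $H_0$ by \eqref{start}, and $\sum_jl_j\le CL$, the theorem follows from \eqref{claim}. Below, the constants $C$ do not depend on $\Theta$.

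Let $x_0\in H_{i+1}$ and center all balls at $x_0$. Put
\[
\rho:=L\delta_i^{2\beta}\le l_i,\qquad\text{so that}\qquad\delta_i^{p-1}\rho^{-\sigma}=L^{-\sigma}.
\]
For $j\le i$ we have $B_{8l_j}\subseteq H_j$. In particular, $v\le\delta_i$ in $B_{8\rho}$. Also, $v\le2\delta_j$ in $H_{j-1}$ for $1\le j\le i$, and $v\le2\delta_0/\kappa$ everywhere. Hence
\[
\int_{\R^n\setminus H_i}\frac{v(y)^{p-1}}{|y-x_0|^{n+\sigma}}\,dy\le C\sum_{j=0}^i\delta_j^{p-1}l_j^{-\sigma}=CL^{-\sigma}\sum_{j=0}^i\delta_j^{(p-1)/2}\le CL^{-\sigma}.
\]
Adding the contribution of $H_i$, we find
\begin{equation}\label{tail}
\int_{\R^n\setminus B_r}\frac{v(y)^{p-1}}{|y-x_0|^{n+\sigma}}\,dy\le C\delta_i^{p-1}r^{-\sigma}\qquad\text{for }0<r\le6\rho.
\end{equation}
Moreover, since $\delta_i>\delta$, the definition of $\ell$ gives
\begin{equation}\label{Lg}
\delta_i^p\rho^{-\sigma}=\delta_iL^{-\sigma}\le4\Theta^{-\sigma}g(\delta_i/4).
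\end{equation}

Let $E:=\{v>\delta_i/4\}$. We want to apply Lemma~\ref{DG} with $b=\delta_i/4$, $h=\delta_i$ and $\vartheta=1/4$, at some radius $r\le\min\{\rho,\tau\}$. By \eqref{tail}, condition \eqref{DG1} holds with a universal constant for any such $r$. It remains to choose $r$ so that \eqref{DG2} holds with a universal constant and
\begin{equation}\label{dens}
|E\cap B_r|\le C\Theta^{-\sigma}r^n.
\end{equation}
For $\Theta$ large, the lemma then yields $v(x_0)\le\delta_i/2$, which is \eqref{claim}.

\smallskip
\emph{Case 1: \eqref{W5} holds, or \eqref{W6} holds with $d\ge p$.} Take $r:=\min\{\rho,\tau\}/2$. Under \eqref{W5}, the left side of \eqref{DG2} is non-positive. Under \eqref{W6}, it is at most $W^*\delta_i^d\le W^*\delta_i^pr^{-\sigma}$, since $r\le\tau=1$.

Lemma~\ref{well} at radius $2\rho$, \eqref{tail} and \eqref{Lg} give
\[
|E\cap B_{2\rho}|\le\frac{C\delta_i^p\rho^{n-\sigma}}{g(\delta_i/4)}\le C\Theta^{-\sigma}\rho^n.
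\]
If $\rho\le\tau$, this is \eqref{dens}. If $\rho>\tau$, there are at least $c(\rho/\tau)^n$ vectors $k\in\tau\Z^n$ with $|k|\le\rho$ and $\omega\cdot k\ge0$. The balls $B_r-k$ are disjoint and contained in $B_{2\rho}$. By the Birkhoff property, $(E\cap B_r)-k\subseteq E$. Thus $c(\rho/\tau)^n|E\cap B_r|\le|E\cap B_{2\rho}|$, and \eqref{dens} follows.

\smallskip
\emph{Case 2: \eqref{W6} holds with $d<p$.} Take $r:=\delta_i^{(p-d)/\sigma}\le1$. Then $\delta_i^d=\delta_i^pr^{-\sigma}$, which gives \eqref{DG2}. Also, $g(v)\ge cr^{-\sigma}v^p$ in $B_{8\rho}$, and $(r/\rho)^\sigma\le C\Theta^{-\sigma}$ by \eqref{Lg}. Let $N\ge1$ be a universal constant, fixed below, and take $\Theta$ so large that $Nr\le\rho$. Set
\[
X:=\sup_{Nr\le t\le\rho}t^{-n}\int_{B_t}v^p\,dx<\infty .
\]
Apply Lemma~\ref{well} at a radius $t\in[Nr,\rho]$. If $3t\ge\rho$, its right side is at most $Ct^n\delta_i^p\rho^{-\sigma}$, by \eqref{tail}. If $3t<\rho$, its first term is at most $Ct^{n-\sigma}X$. The same bound holds for the part of the second term with $y\in B_\rho$, by H\"older's inequality on dyadic annuli. The part with $y\notin B_\rho$ is at most $Ct^n\delta_i^p\rho^{-\sigma}$, again by \eqref{tail}. Therefore
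\[
r^{-\sigma}X\le C(Nr)^{-\sigma}X+C\delta_i^p\rho^{-\sigma},
\]
with $C$ independent of $N$. Choosing $N$ with $CN^{-\sigma}\le1/2$, we get $X\le C\Theta^{-\sigma}\delta_i^p$. Chebyshev's inequality in $B_{Nr}$ gives \eqref{dens}. This completes the proof of Theorem~\ref{mainthm}.

\section{Optimality of Theorem~\ref{mainthm}}\label{lowsec}

In this section and the next, $\xi=\infty$ and constants may depend on $s$.

\begin{lemma}\label{lowlem}
Let $u$ be a minimizer which is non-negative in a half-space $H$. Let $\dist(x_0,H)\le2L$, $0<\rho\le L$ and $0<t\le1/2$. Then, with $C=C(n,s,p,\lambda,\Lambda)$,
\[
|\{v<t/2\}\cap B_\rho(x_0)|\le CL^\sigma\Big(t^{p-1}\rho^{n-\sigma}+\frac1t\int_{B_{2\rho}(x_0)}\sup_{0\le t'\le2t}V(x,t')\,dx\Big).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the piecewise affine radial cut-off between $B_\rho(x_0)$ and $B_{2\rho}(x_0)$. Apply Lemma~\ref{cacc} to $-u$, that is, to $2-v$, with $B=B_{3\rho}(x_0)$ and $\psi=2-t\eta$. Then $z=(t\eta-v)_+$, and the right side is at most $Ct^p\rho^{n-\sigma}$. In $\{z>0\}$, the competitor replaces $v$ by $v+\frac32z\le2t$. So the potential term is bounded below by minus the integral in the statement.

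The set $H\setminus B$ contains a ball of radius $L$ lying within distance $5L$ of $x_0$, and $v\ge1$ on it. Hence the second term on the left in Lemma~\ref{cacc} is
\[
c\int_B\int_{\R^n\setminus B}z(x)(v(y)-t\eta(x))_+^{p-1}K\,dy\,dx\ge cL^{-\sigma}\int z\,dx\ge cL^{-\sigma}t\,|\{v<t/2\}\cap B_\rho(x_0)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowthm}]
(i) Let $\eps>0$ be small, and let $t\le1/2$ satisfy $t^{p-1}\le\eps$. Define $L^\sigma:=\eps t/g(2t)$ and $\rho^\sigma:=t^p/g(2t)$, so that $\rho\le L$. If $\dist(x_0,H)\le2L$, Lemma~\ref{lowlem} gives
\[
|\{v<t/2\}\cap B_\rho(x_0)|\le C(1+A)\eps\rho^n.
\]
Apply Lemma~\ref{DG} to $2-v$, with $b=2-t/2$, $h=t/2$, $r=\rho$ and $\vartheta=1/2$. Condition \eqref{DG1} is automatic, and \eqref{DG2} holds because $V\le Ag(2t)=At^p\rho^{-\sigma}$ on $[0,2t]$. For $\eps$ small we obtain $v(x_0)\ge t/4$. Renaming $2t$ as $t$, this is \eqref{lowpt} with some constant $c_0\in(0,1)$.

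If $9\delta\le c_0$, it follows that $w_\delta(u)\ge c_0(t/g(t))^{1/\sigma}$ for all $t\in[9\delta,c_0]$. For $t\in[c_0,1]$ we have $t/g(t)\le1/g(c_0)$. Hence $w_\delta(u)\ge c_0^{1+1/\sigma}\ell(9\delta)$.

(ii) Let $R:=\tau/4$. Set $a(x,y):=A$ if $x$ and $y$ lie in the same ball $B_R(k)$, $k\in\tau\Z^n$, and $a(x,y):=1$ otherwise. Take
\[
K=(1-s)\,a(x,y)|x-y|^{-n-\sigma},\qquad W=a(x,x)W_0(r).
\]
The function $\psi_R(\cdot-k)$ equals $1$ or $-1$ on each of these balls, so its energy does not depend on $A$. Let $e_1$ be the quantity $e$ for $A=1$. By \eqref{enest0}, every minimizer satisfies
\[
A\,e_1(u;B_R(k))=e(u;B_R(k))\le CR^nm(R),
\]
with $C$ independent of $A$. By Corollary~\ref{twophase} for the medium with $A=1$, one of the sets $\{\pm u>-1/2\}\cap B_R(k)$ has measure at most $CR^n/A$.

Suppose that $w_{1/2}(u)<R$. For irrational $\omega$, the numbers $\omega\cdot k$ are dense in $\R$. So, for some $k$, the transition strip lies inside $\{|\omega\cdot(x-k)|<R/2\}$. Both sets then have measure at least $c(n)R^n$, which is impossible for $A$ large.
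\end{proof}

\begin{proof}[Proof of Corollary~\ref{powercor}]
Here $g(t)=ct^d$, so $\ell(\delta)$ is comparable to $\delta^{-(d-1)_+/\sigma}$. Theorem~\ref{mainthm} gives the case $d\le1$. For $d>1$, it gives the upper bound on choosing $\delta=C|\omega\cdot x|^{-\sigma/(d-1)}$. The lower bound is \eqref{lowpt}, applied to $\pm u_\omega$ with $H=\{\pm\omega\cdot x\le-C\tau\}$ and $t=c|\omega\cdot x|^{-\sigma/(d-1)}$.
\end{proof}

\section{Necessity of a structural assumption}\label{cexsec}

We prove Theorem~\ref{cexthm}. The attraction of the far phase keeps $v$ slightly positive up to a large distance. In each cell, we build a potential which forces a minimizer to amplify this small background, by a fixed factor on each dyadic annulus.

Here $\sigma=2s<n$. Write
\[
\langle f,z\rangle:=\iint_{\R^{2n}}\df f\,\df z\,K\,dx\,dy,\qquad\LL f(x):=2\,{\rm P.V.}\!\int_{\R^n}\df f\,K\,dy .
\]
Then $\LL$ is a positive multiple of $(-\Delta)^s$. We have $\langle f,z\rangle=\int z\,\LL f$ if $f$ is bounded in $C^2(\R^n)$ and $z\in H^s(\R^n)$ has compact support. We use the fractional Hardy inequality (see \cite{FS08}):
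\begin{equation}\label{hardy}
\int_{\R^n}z^2|x|^{-\sigma}dx\le C_H[z]^2\qquad\text{for }z\in H^s(\R^n).
\end{equation}

\subsection{The profile}

Fix a non-negative $F\in C_c^\infty((0,3/2))$ with $F'(1)=-1$. By Taylor's formula, there is $C_F$ such that
\begin{equation}\label{Fprop}
F(y)\le C_Fy^2,\qquad F(1)-F(1-y)\le-y+C_Fy^2\qquad\text{for }y\ge0.
\end{equation}
Set $\mu:=1/(4C_FC_H)$. Let $\zeta$ be the convolution of $|x|^{\sigma-n}$ with a smooth, non-negative, radially non-increasing function supported in $B_1$, normalized by $\zeta(0)=1$. Since $|x|^{\sigma-n}$ is a multiple of the fundamental solution of $\LL$,
\[
0<\zeta\le\min\{1,C|x|^{\sigma-n}\},\qquad\zeta\ge c\text{ in }B_1,\qquad0\le\LL\zeta\le C\chi_{B_1}.
\]
Given $\beta\in(0,(n-\sigma)/2]$, $\gamma\in(0,1]$ and $N\in\N$, put $q:=2^{-\beta}$, $\rho_0:=\gamma^{1/\sigma}$, $R:=2^N\rho_0$ and
\[
\varphi(x):=\gamma\Big(q^{N+1}+(1-q)\sum_{j=0}^Nq^j\zeta\Big(\frac x{2^j\rho_0}\Big)\Big),\qquad h(x):=\mu(\rho_0+|x|)^{-\sigma}\chi_{B_R}(x).
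\]
Then $0<\varphi\le\varphi(0)=\gamma$. For $x\in B_R$, let $i\ge0$ be the least integer with $|x|<2^i\rho_0$. Splitting the sum at $j=i$, we find
\[
c\gamma q^i\le\varphi(x)\le\gamma q^i+C\gamma\sum_{j<i}q^j2^{-(i-j)(n-\sigma)}\le C\gamma q^i
\]
and
\[
\LL\varphi(x)\le C\gamma(1-q)\sum_{j\ge i}q^j(2^j\rho_0)^{-\sigma}\le C(1-q)(\rho_0+|x|)^{-\sigma}\varphi(x).
\]
The constants depend only on $n$ and $s$. Outside $B_R$, we have $\LL\varphi=0$, and the same summation gives $\varphi\le t_1:=C_1\gamma q^N$. We now fix $\beta$, depending on $n$ and $s$, so small that
\begin{equation}\label{Lphi}
\LL\varphi\le h\varphi/2\quad\text{in }\R^n.
\end{equation}

\subsection{The potential}

We choose the remaining parameters as follows.
\begin{enumerate}
\item[(i)] Let $\tau=1$, $D=2$, $\gamma=2\delta$, and take $N$ with $1/16<R\le1/8$. Then $t_1$ is comparable to $\delta^{1+\beta/\sigma}$.
\item[(ii)] Let $\gamma=1$, let $D>2+n/\beta$ be a large integer, and let $N$ be the least integer with $q^{N(D-2)}\le\tau^{-n}$. Then $1\le R\le2\tau^{n/(\beta(D-2))}$.
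\end{enumerate}
From now on, constants may depend on $D$, but not on $\delta$ or $\tau$. As $\delta\to0$ in (i), or $\tau\to\infty$ in (ii), we have $t_1\to0$ and eventually $R\le\tau/8$. In both cases,
\begin{equation}\label{par}
\varphi^{D-2}\le C(\rho_0+|x|)^{-\sigma}\text{ in }B_R,\qquad t_1^{D-2}\le CR^{n-\sigma}\tau^{-n}\le C\tau^{-\sigma}.
\end{equation}
Let $V_0(t):=\nu\,t^D(2-t)^D$. By \eqref{par}, we can fix a constant $\nu\in(0,1)$ such that
\begin{equation}\label{V0}
V_0'\le h(x)\varphi(x)/2\ \text{ on }[0,\varphi(x)]\text{ for }x\in B_R,\qquad V_0'\le Ct_1\tau^{-\sigma}\ \text{ on }[0,t_1].
\end{equation}
For $x\in\Q$ and $t\in[0,2]$, define
\[
V(x,t):=h(x)\varphi(x)^2F\big(t/\varphi(x)\big)+V_0(t),
\]
and extend $V$ periodically. Since $\varphi\le1$ and $h\varphi\le\mu\gamma\rho_0^{-\sigma}=\mu$, the potential $W(x,r):=V(x,1+r)$ satisfies \eqref{W1} and \eqref{cexW}.

\subsection{The width of the minimizers}

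In case (ii), set $\delta=1/2$. Let $u$ be a minimizer with $u\ge1-\delta$ in $H:=\{\omega\cdot x\le a\}$ and $u\le-1+\delta$ in $\{\omega\cdot x\ge b\}$. With a large constant $\Theta$ and then a small constant $c_1$, set
\[
t:=\Theta t_1,\qquad L^\sigma:=\frac{c_1\tau^n}{t\,R^{n-\sigma}}.
\]
We claim that $b-a\ge L$. This proves the theorem. Indeed, $L\ge c\,\delta^{-1/\sigma-\beta/\sigma^2}$ in case (i), while $L^\sigma\ge c\,\tau^{n-n^2/(\beta(D-2))}$ in case (ii), where $D$ is arbitrarily large.

\smallskip
\emph{Step 1: the background.} Note that $t\to0$ and $L/\tau\to\infty$. By \eqref{Fprop}, $V(x,\cdot)\le Ct^2h(x)+Ct^D$ on $[0,2t]$. By \eqref{par}, the mean of this bound over $\Q$ is at most $C_\Theta t^2R^{n-\sigma}\tau^{-n}$. Take $x_0$ with $\dist(x_0,H)=2L$. Lemma~\ref{lowlem} with $\rho=L$ gives
\[
|\{v<t/2\}\cap B_L(x_0)|\le(Ct+C_\Theta c_1)L^n.
\]
If $c_1$ is small in terms of $\Theta$, there is therefore a cell $k+\Q\subset B_L(x_0)$, with $k\in\tau\Z^n$, on at least half of which $v\ge t/2$. We have $\omega\cdot k\ge a+L$.

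\smallskip
\emph{Step 2: the amplification.} We show that $v(k)\ge\gamma$. After a translation, $k=0$. Fix $\eta\in C_c^\infty(B_{1/4})$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/8}$, and set
\[
\Phi(x):=\varphi(x)-t_1\big(1-\eta(x/\tau)\big),\qquad z:=(\Phi-v)_+.
\]
Then $\Phi=\varphi$ in $B_R$, and $\Phi\le0$ outside $B_{\tau/4}$. So $z\in H^s(\R^n)$ vanishes outside $B_{\tau/4}$. By \eqref{Lphi}, $\LL\Phi\le h\varphi/2+Ct_1\tau^{-\sigma}$. Comparing $v$ with $v+z$, we get
\[
0\le\langle v,z\rangle+\tfrac12[z]^2+\int_{\{z>0\}}\big(V(x,\Phi)-V(x,\Phi-z)\big)dx.
\]
Since $v=\Phi-z+(v-\Phi)_+$ and $z\,(v-\Phi)_+=0$, this reads
\begin{equation}\label{last}
\tfrac12[z]^2+2\iint z(x)(v-\Phi)_+(y)K\,dx\,dy\le\int_{\{z>0\}}\big(z\LL\Phi+V(x,\Phi)-V(x,\Phi-z)\big)dx.
\end{equation}
By Step 1, $v-\Phi\ge t/2$ on a subset of $\Q\setminus B_{\tau/4}$ of measure at least $\tau^n/4$. So the double integral is at least $c\,t\tau^{-\sigma}\int z$. In $B_R$, by \eqref{Fprop} and \eqref{V0}, the integrand on the right of \eqref{last} is at most
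\[
\tfrac12h\varphi z+Ct_1\tau^{-\sigma}z+\big(-h\varphi z+C_Fhz^2\big)+\tfrac12h\varphi z=C_Fhz^2+Ct_1\tau^{-\sigma}z.
\]
Outside $B_R$, it is at most $Ct_1\tau^{-\sigma}z$. These constants $c$ and $C$ do not depend on $\Theta$. Choosing $\Theta\ge C/c$ and using \eqref{hardy}, we arrive at
\[
\tfrac12[z]^2\le C_F\,\mu\int_{\R^n}z^2|x|^{-\sigma}dx\le\tfrac14[z]^2.
\]
Hence $z=0$, and $v(k)\ge\varphi(0)=\gamma>\delta$. Thus $\omega\cdot k<b$, which gives $b-a\ge L$. The proof of Theorem~\ref{cexthm} is complete.

\end{document}
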